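\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, amsfonts}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{cor*}{Corollary}
\renewcommand{\proofname}{\bf Proof}

\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}

\begin{document}

\title[Positivity of integrated random walks]
{A covering argument for the positivity of integrated random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_n$ be the partial sums of a centered random walk with finite positive
variance, and let $p_N$ be the probability that $A_1,\dots,A_N$ are nonnegative.
We give a short proof that $p_N\asymp N^{-1/4}$. This was shown by Vysotsky for
several classes of walks and by Dembo, Ding and Gao in general. We consider the
slopes of the lines that support the graph of $A$ on a sliding window of fixed
length. The upper bound holds because the intervals formed by these slopes do
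not overlap, and the lower bound because they leave no gaps. The only outside
results used are Doob's inequality and the central limit theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $X,X_1,X_2,\dots$ be i.i.d.\ random variables with $\E X=0$ and
$0<\sigma^2:=\E X^2<\infty$. Put $S_n:=X_1+\dots+X_n$ and $A_n:=S_1+\dots+S_n$.
This paper concerns the rate of decay of
$$p_N:=\P\Bigl\{\min_{1\le k\le N}A_k\ge0\Bigr\}.$$

Sinai~\cite{Sinai} found the order $N^{-1/4}$ for the simple random walk.
Vysotsky~\cite{V10} proved $p_N\le cN^{-1/4}$ for walks that are integer-valued
or have an exponential upper tail. He proved the matching lower bound for
two-sided exponential walks. He also proved it for walks whose upward and downward
jumps are each either geometric or of unit size, with the loss of a slowly varying
factor in the asymmetric case. Both papers cut the walk into excursions, as do
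Berger and B\'ethencourt~\cite{BB} in their short proof of Sinai's result.

Dembo and Gao~\cite{DG} instead added a linear function to $A$ and split the path
at its extremum. This gave the upper bound for all walks, and the lower bound under
an exponential tail condition. Dembo, Ding and Gao~\cite{DDG} then removed that
condition. The sharper relation $p_N\sim cN^{-1/4}$ is known for special
walks~\cite{V14} and under a moment of order $2+\delta$~\cite{DW}.

We give a simple proof of the following two statements, which in this generality
are due to~\cite{DG,DDG}. We write $x^+:=\max\{x,0\}$.

\begin{theo}\label{UPPER}
For every $N\ge1$, we have $p_N\le 2\,(\sigma/\E X^+)^{1/2}\,N^{-1/4}$.
\end{theo}

\begin{theo}\label{LOWER}
There is a constant $c>0$, depending only on the law of $X$, such that
$p_N\ge cN^{-1/4}$ for every $N\ge1$.
\end{theo}

\begin{cor*}
$p_N\asymp N^{-1/4}$ for every centered walk with finite positive variance.
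\end{cor*}

All the walks listed above have finite variance. Hence these statements contain
Theorem~1, both parts of Theorem~2, and the Corollary of~\cite{V10}, and the slowly
varying factor there can be taken constant.

The simplest general proof we know of is that of~\cite{DDG}, and most of its length
goes into the lower bound. With a third moment of $X^+$, it first bounds the
convolution $\sum_k p_kp_{N-k}$ from below, using Harris's inequality, the central
limit theorem and the $n^{-1/2}$ estimate for the positivity of $S_n$. It then
extracts $p_N$ with the help of the upper bound. With only two moments, it also
localizes the extremum by Donsker's theorem and Sinai's estimate for integrated
Brownian motion, and runs a bootstrap over all time horizons.

Our lower bound keeps $N$ fixed throughout and does not use the upper bound. Apart
from the central limit theorem, all the tools just listed are replaced by one
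inequality, \eqref{cover} below, which comes from a deterministic covering of an
interval.

Several ingredients are borrowed. Varying the slope, splitting the path at an
extremum into three independent pieces, and forcing the first few steps all come
from~\cite{DG,DDG}. The bootstrap in~\cite{DDG} also ends by absorbing a small tail
of the second moment. Left and right slopes over a window of fixed length were used
by Molchan~\cite{Molchan} in an upper bound for integrated fractional Brownian
motion; see also Aurzada and Buck~\cite{AB}. Our proof of Theorem~\ref{UPPER} is
that of~\cite{DG} written with Molchan's windows. The new point is that, with the
window fixed, the covering holds for blocks of every length. This gives the
quadratic bound~\eqref{quadratic}, from which Theorem~\ref{LOWER} follows in a few
lines.

Section~\ref{Sec Def} explains the idea and fixes notation.
Section~\ref{Sec Intervals} establishes the two properties of the intervals of
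slopes. Theorems~\ref{UPPER} and~\ref{LOWER} are proved in
Sections~\ref{Sec Upper} and~\ref{Sec Lower}. Section~\ref{Sec Remarks}, on which
the proofs do not depend, treats walks of infinite variance.

\section{From supporting lines to positivity}\label{Sec Def}

\subsection{Heuristics}
A line through $(k,A_k)$ stays below the graph of $A$ for $N$ steps on both sides
roughly when two independent integrated walks stay positive, one running forward
from $k$ and one backward. The slopes of such lines should therefore form an
interval of mean length about $p_N^2$. As $k$ takes $N$ consecutive values, these
intervals tile a part of the range of $S$, which has size about $\sqrt N$. This
suggests $Np_N^2\asymp\sqrt N$.

\subsection{Definitions}
Multiplying $X$ by a positive constant changes neither $p_N$ nor $\sigma/\E X^+$,
so we assume that $\E X^+=1$. Then
$$\sigma\ge\E|X|=2\qquad\text{and}\qquad b:=\P\{X\ge1\}>0.$$
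Extend $(X_k)$ to an i.i.d.\ sequence indexed by $\Z$. Define $S_k$ and $A_k$ for
all $k\in\Z$ by $S_0=A_0=0$, $S_k-S_{k-1}=X_k$ and $A_k-A_{k-1}=S_k$.

Fix $N\ge1$, and put
$$M:=\max_{0\le j\le N}\frac{-A_j}{j+1},\qquad S^*:=\max_{0\le j\le N}|S_j|.$$
Then $0\le M\le S^*$ and $p_N=\P\{M=0\}$. By Doob's $L^2$ inequality,
\begin{equation}\label{Doob}
\E M\le\E S^*\le2\sigma\sqrt N.
\end{equation}
With $M'$ an independent copy of $M$, define
$$g(x):=\E(x-M-M')^+,\qquad \gamma:=\E g(X).$$
The function $g$ is nondecreasing and $0\le g(x)\le x^+$, so $\gamma$ is finite.

Finally, for $k\in\Z$ let
$$L_k:=\max_{1\le j\le N+1}\frac{A_k-A_{k-j}}{j},\qquad
R_k:=\min_{1\le j\le N+1}\frac{A_{k+j}-A_k}{j},\qquad I_k:=[L_k,R_k],$$
where $[u,v]$ is empty if $u>v$. Thus $\lambda\in I_k$ if and only if $k$ minimizes
$A_i-\lambda i$ over the window $|i-k|\le N+1$.

\section{Intervals of supporting slopes}\label{Sec Intervals}

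We first compute the mean lengths of these intervals.

\begin{lem}\label{MEAN}
For $k\le l$, we have $\E(R_l-L_k)^+=\E g(S_{l-k+1})$. In particular, every $I_k$
has mean length $\gamma$.
\end{lem}

\begin{proof}
Since $A_j=\sum_{i=1}^j(j+1-i)X_i$ for $j\ge0$, we can write
$M=\varphi(X_1,\dots,X_N)$ with a deterministic function $\varphi$. For $j\ge0$,
\begin{align*}
A_{l+j+1}-A_l&=(j+1)S_{l+1}+\sum_{i=1}^j(j+1-i)X_{l+1+i},\\
A_k-A_{k-j-1}&=(j+1)S_k-\sum_{i=1}^j(j+1-i)X_{k+1-i}.
\end{align*}
Divide by $j+1$ and take the minimum, respectively the maximum, over
$0\le j\le N$. This gives
\begin{equation}\label{RL}
\begin{aligned}
R_l&=S_{l+1}-\varphi(X_{l+2},X_{l+3},\dots,X_{l+N+1}),\\
L_k&=S_k+\varphi(X_k,X_{k-1},\dots,X_{k-N+1}).
\end{aligned}
\end{equation}
Hence $R_l-L_k$ equals $X_{k+1}+\dots+X_{l+1}$ minus two copies of $M$. These three
variables depend on disjoint sets of increments, so they are independent.
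\end{proof}

The next lemma holds for every trajectory.

\begin{lem}\label{TILE}
(a) The intervals $I_0,\dots,I_{N-1}$ have disjoint interiors and lie in
$[-S^*,S^*]$.

(b) For every $m\ge1$, the intervals $I_0,\dots,I_{m-1}$ cover $[L_0,R_{m-1}]$.
\end{lem}

\begin{proof}
(a) If $0\le k<l<N$, then $R_k\le(A_l-A_k)/(l-k)\le L_l$. Taking $j=1$ in the
definitions of $L_k$ and $R_k$ shows that $I_k\subset[S_k,S_{k+1}]$.

(b) Let $L_0\le\lambda\le R_{m-1}$, put $h(i):=A_i-\lambda i$, and let $k$ minimize
$h$ on $\{0,\dots,m-1\}$. The two inequalities for $\lambda$ say that
$$h(-j)\ge h(0)\quad\text{and}\quad h(m-1+j)\ge h(m-1)\qquad(1\le j\le N+1).$$
So $k$ minimizes $h$ on the whole of $\{-N-1,\dots,m+N\}$. This set contains the
window around $k$, and therefore $\lambda\in I_k$.
\end{proof}

\section{The upper bound}\label{Sec Upper}

Take mean lengths in Lemma~\ref{TILE}(a). By Lemma~\ref{MEAN} and~\eqref{Doob},
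$$N\gamma\le2\,\E S^*\le4\sigma\sqrt N.$$
Restricting to the event $M=M'=0$ gives $g(x)\ge p_N^2x^+$, so $\gamma\ge p_N^2$.
Thus $p_N^2\le4\sigma N^{-1/2}$, which is Theorem~\ref{UPPER}. \qed

\section{The lower bound}\label{Sec Lower}

Take mean lengths in Lemma~\ref{TILE}(b). By Lemma~\ref{MEAN},
\begin{equation}\label{cover}
\E g(S_m)\le m\gamma\qquad\text{for all }m\ge1.
\end{equation}
The probabilities $\P\{S_m\ge\sqrt m\}$ are at least $b^m>0$, and they have a
positive limit by the central limit theorem. So their infimum $a$ is positive.
Given $x\ge1$, take $m=\lceil x^2\rceil\le2x^2$. As $g$ is nonnegative and
nondecreasing, $a\,g(x)\le\E g(S_m)\le2x^2\gamma$. With $B:=2/a$, which does not
depend on $N$, this reads
\begin{equation}\label{quadratic}
g(x)\le Bx^2\gamma\qquad\text{for all }x\ge1.
\end{equation}

{\it Step 1: $\gamma$ is large.} By~\eqref{Doob},
$g(x)\ge x-2\,\E M\ge x-4\sigma\sqrt N$. Putting $x=8\sigma\sqrt N$
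in~\eqref{quadratic}, we get
$$\gamma\ge\frac1{16B\sigma\sqrt N}.$$

{\it Step 2: bounded jumps carry half of $\gamma$.} Choose an integer $K\ge1$,
independent of $N$, such that $B\,\E[X^2;X>K]\le1/2$. By~\eqref{quadratic},
$$\gamma=\E g(X)\le g(K)+B\gamma\,\E[X^2;X>K]\le g(K)+\gamma/2.$$
Since $M,M'\ge0$, it follows that
$$\gamma\le2g(K)\le2K\,\P\{M\le K\}^2.$$

{\it Step 3: from $\{M\le K\}$ to positivity.} Suppose that $X_1,\dots,X_K\ge1$ and
$\varphi(X_{K+1},\dots,X_{K+N})\le K$. Then $A_0,\dots,A_{K-1}\ge0$, and
$R_{K-1}\ge S_K-K\ge0$ by~\eqref{RL}. The latter means that
$A_K,\dots,A_{K+N}\ge A_{K-1}$. By independence,
$$p_N\ge b^K\,\P\{M\le K\}.$$

Together the three steps give
$$p_N^2\ge\frac{b^{2K}\gamma}{2K}\ge\frac{b^{2K}}{32KB\sigma}\,N^{-1/2},$$
and Theorem~\ref{LOWER} is proved. \qed

\section{Concluding remarks and an open question}\label{Sec Remarks}

1. Step 2 involves only the positive jumps, and so the argument extends to some
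walks of infinite variance. For such walks, the upper bound below is
in~\cite{DG,DDG}, while the lower bound is proved there only for bounded $X^+$ or
under an exponential tail condition on $X^+$.

\begin{prop}
Suppose only that $\E X=0$ and $0<\E(X^+)^2<\infty$. Then
$p_N\asymp(\E|S_N|/N)^{1/2}$.
\end{prop}

\begin{proof}
Keep the normalization $\E X^+=1$, and put $e_n:=\E|S_n|$. We use two classical
facts about independent centered variables $Y_1,\dots,Y_k$. Symmetrization and
L\'evy's inequality give
$$\E\max_{j\le k}|Y_1+\dots+Y_j|\le4\,\E|Y_1+\dots+Y_k|.$$
The Marcinkiewicz--Zygmund inequality gives, with an absolute constant $\kappa>0$,
$$\E|Y_1+\dots+Y_k|\ge\kappa\,\E\Bigl(\sum_iY_i^2\Bigr)^{1/2}
\ge\kappa k^{-1/2}\sum_i\E|Y_i|.$$
Thus $\E M\le\E S^*\le4e_N$ and $e_{kn}\ge\kappa\sqrt k\,e_n$ for all $k,n\ge1$.
Lemmas~\ref{MEAN} and~\ref{TILE} require no second moment, so
Section~\ref{Sec Upper} gives $p_N^2\le\gamma\le8e_N/N$.

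The function $g$ is convex and $g(x)=g(x^+)$. By Jensen's inequality
and~\eqref{cover}, $g(e_m/2)\le m\gamma$. Since $e_m/2\ge\kappa\sqrt m$, we
obtain~\eqref{quadratic} with $B=1+\kappa^{-2}$. Steps 2 and 3 apply unchanged and
give $p_N^2\ge b^{2K}\gamma/(2K)$. In place of Step 1, fix an integer $k$ with
$\kappa\sqrt k\ge18$. Then
$$kN\gamma\ge g(e_{kN}/2)\ge g(9e_N)\ge9e_N-2\,\E M\ge e_N.\qedhere$$
\end{proof}

2. Our argument gives only the order of $p_N$. We do not know whether it can be
refined to show that $N^{1/4}p_N$ converges for every centered walk with finite
positive variance.

\end{document}
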